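# The Conjugacy Problem for the Small Cancellation Conditions $W^*$ and $W$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Huck and Rosebrock [7] solved the conjugacy problem for presentations of type $W^*$ and $W$, which generalize the conditions C(6), C(4)T(4) and C(3)T(6), by bounding the length of a conjugating word. Their proof rests on Bridson's theory of geodesics in non-positively curved complexes [2]. We give a short proof of the same bounds whose geometric input is Euler's formula and the existence of shortest curves on a compact polyhedral surface. If an annular diagram could not be crossed through vertices lying on short loops, a closed curve would block the way. The shortest loops on its two sides would then enclose a flat cylinder, and every point of that cylinder lies on a short loop. The same tools solve the word problem.

## 1 The Conditions $W^*$ and $W$

Throughout, $G$ is the group given by a finite presentation $P=\langle x_1,\dots,x_n\mid R_1,\dots,R_m\rangle$, and $F$ is the free group on the $x_i$. As in [7], the relators are non-empty and cyclically reduced, and no two agree up to cyclic permutation and inversion. Write $R_j=s_j^{k_j}$, where the *root* $s_j$ is not a proper power.

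A *map* is a finite combinatorial cell decomposition of the 2-sphere from which some open 2-cells, the *holes*, have been removed. The boundary paths of the holes are the *boundary paths* of the map. A *disk map* has one hole and an *annular map* has two. We reserve the words *disk* and *annulus* for the case of a surface. A vertex or edge is *inner* if it lies on no boundary path, and a 2-cell is *inner* if all its vertices are. A *diagram* over $P$ is a map whose edges are oriented and labeled by generators so that each 2-cell spells a relator or its inverse.

The *star graph* has vertices $\pm x_i$ and one edge for each pair of cyclically consecutive letters in a root. Consecutive corners around a vertex of a diagram trace a path in this graph. The diagram is *reduced* if these paths have no backtracking, and *vertex reduced* if none of them traverses an edge in both directions. Each side of a 2-cell comes from one particular letter of one of the words $s_1,\dots,s_m$, which we call its *position*. Thus a diagram is reduced exactly when the two sides meeting at each inner edge have different positions.

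Let $u,v$ be conjugate and non-trivial in $G$. Write $u=wvw^{-1}\prod_{j=1}^k w_jR_{i_j}^{\pm1}w_j^{-1}$ in $F$ with $k$ minimal. Van Kampen's construction gives an annular diagram with at most $k$ 2-cells whose boundary paths, oriented in parallel, read $u$ and $v$ (see [8, V.5] or [4, Section 3.1]). This diagram is vertex reduced. Otherwise two 2-cells would spell mutually inverse words from a common vertex. Splitting that vertex would merge them into a region with freely trivial label and yield an expression with fewer factors. In the same way, a word that is trivial in $G$ bounds a vertex reduced disk diagram.

Unless we say otherwise, inner vertices of valence 2 are erased from diagrams. Inner vertices then have valence at least 3, and boundary edges still carry single letters. The labels of inner edges of reduced diagrams are called *pieces*. We write $d(Q)$ for the valence of a vertex and $d(D)$ for the number of sides of a 2-cell.

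A map is of *type $W^*$* if $d(D)\ge3$ for all 2-cells $D$ and
$$\sum_{D\text{ at }Q}\Bigl(1-\frac2{d(D)}\Bigr)\ge2\quad\text{for every inner vertex }Q.$$
It is of *type $W$* if
$$\sum_{Q\text{ on }D}\Bigl(1-\frac2{d(Q)}\Bigr)\ge2\quad\text{for every inner 2-cell }D.$$
Both sums have one term for each corner. The presentation $P$ is of *type $W^*$* if all its vertex reduced diagrams are, and of *type $W$* if all its reduced diagrams are.

Let $N(K)$ be the number of words of length at most $K$ in the letters $x_i^{\pm1}$. The following are Theorems 2 and 4 of [7].

**Theorem 1** *Suppose that $P$ is of type $W^*$, and let $p$ be the greatest length of a piece. Any two words $u,v$ that are conjugate in $G$ satisfy $u=wvw^{-1}$ in $G$ for some $w$ with*
$$|w|\le N\bigl(3p\max\{|u|,|v|\}\bigr)+2\max\{|u|,|v|\}.$$

**Theorem 2** *Suppose that $P$ is of type $W$ and that every generator has at least two occurrences in the roots. Let $r$ be the greatest length of a relator. Any two words $u,v$ that are conjugate in $G$ satisfy $u=wvw^{-1}$ in $G$ for some $w$ with*
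$$|w|\le N\bigl(31r(|u|+|v|)\bigr)+2\max\{|u|,|v|\}.$$

These bounds reduce the conjugacy problem to the word problem, which we solve in section 5.

**Corollary 3** *A group with a finite presentation of type $W^*$ or $W$ has solvable word and conjugacy problems.*

**Remark:** The proof in [7] cuts the annulus open along a geodesic and sweeps out a geodesic quadrilateral. It needs the uniqueness, convexity and continuity of geodesics from [2], and separate estimates outside the quadrilateral. One could instead pass to the universal cover and quote the link condition, the Cartan–Hadamard theorem and the convexity of displacement functions [3], but the work is then done by those theorems. Schupp's method [8, V.7], extended in [1] to a metric condition with relators of equal length, removes successive boundary layers and depends on the boundary not growing in the process.

Our contribution is the proof of Proposition 6, which replaces all of this. Its last step, that two closed geodesics enclose a flat cylinder, is the classical surface case of the flat strip theorem [3, II.2]. From [7] we keep the regular polygons, the replacement of chords by boundary arcs and the final pigeonhole argument. For type $W$ we also keep the use of duality, the angle $\pi/21$ and the idea of enlarging a diagram. We prove everything that we take from [7].

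## 2 Non-Positively Curved Polyhedral Surfaces

Assign arbitrary angles to the corners of a disk or annulus $B$. Let $g(Q)$ and $g(D)$ be the angle sums at a vertex and in a 2-cell. Then
$$\sum_{Q\text{ inner}}(2\pi-g(Q))+\sum_{Q\in\partial B}(\pi-g(Q))+\sum_D\bigl(g(D)-(d(D)-2)\pi\bigr)=2\pi\chi(B).\tag1$$
Indeed, the angles cancel. If $B$ has $V$ vertices, $E$ edges, $f$ 2-cells and $l$ boundary edges, what remains is $(2V-l)\pi-(2E-l)\pi+2f\pi$.

Now let $A$ be a disk or annulus of type $W^*$. Make each 2-cell a regular Euclidean polygon with sides of length 1. Near an interior point, $A$ is a Euclidean cone, and type $W^*$ says that its angle is at least $2\pi$. Near a boundary point, $A$ is a sector. The same is true of any disk or annulus $B\subset A$ bounded by polygonal curves. Applying (1) to a Euclidean triangulation of $B$, we obtain
$$\sum_{Q\in\partial B}(\pi-g(Q))\ge2\pi\chi(B),\quad\text{with equality only if the interior of $B$ is flat.}\tag2$$

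By the Arzelà–Ascoli theorem, any two points of $B$ are joined by a shortest path in $B$. If $B$ is an annulus, it also contains a shortest non-contractible loop. These curves are simple: a loop with a double point splits into two shorter loops, one of which is non-contractible. They are polygonal, because a shortest path issuing from the apex of a cone or sector is straight. They form no angle smaller than $\pi$ within $B$, because such a corner could be cut off.

**Lemma 4** *A polygonal path in $A$ of length $\lambda$, with both ends in the 1-skeleton, is homotopic relative to its ends to a path in the 1-skeleton of length at most $\frac52\lambda$.*

**Proof:** Cut the path where it meets the 1-skeleton. It suffices to join any two boundary points $a,b$ of a regular $d$-gon by a boundary arc of length at most $\frac52|ab|$.

If $a,b$ lie on the same or adjacent sides, then $2|ab|$ suffices, since the angles are at least $\pi/3$. If they lie on opposite sides of a square, then $|ab|\ge1$ and one arc has length at most 2. This settles $d\le4$.

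For $d\ge5$, let $\rho$ be the inradius and let $2\varphi\le\pi$ be the angle that $a,b$ subtend at the center. Both points are at distance at least $\rho$ from the center, so $|ab|\ge2\rho\sin\varphi\ge4\rho\varphi/\pi$. The arc inside this angle has length at most $2\rho\varphi/\cos^2(\pi/d)$. The ratio is at most $\pi/(2\cos^2(\pi/5))<\frac52$. $\nabla$

## 3 Proof of Theorem 1

A *belt* of an annular map $M$ is a closed path that generates $\pi_1(M)\cong\mathbb Z$. The boundary paths are belts, and so is every non-contractible simple closed curve. If the boundary paths are disjoint, choose a non-contractible simple cycle in each. These two cycles bound an annulus in $M$, which we call a *core*.

Let $M$ be an annular diagram for $u$ and $v$, with its vertices of valence 2 restored. For a vertex $Q$, let $h(Q)\in G$ be the element read along a belt based at $Q$ and oriented parallel to the boundary paths. It does not depend on the choice of belt.

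**Lemma 5** *Suppose that an edge path joins the two boundary paths, and that $h(Q)$ is represented by a word of length at most $K$ at each of its vertices. Then $u=wvw^{-1}$ in $G$ for some $w$ with $|w|\le N(K)+|u|+|v|$.*

**Proof:** Let the path have vertices $Q_0,\dots,Q_k$ and label $a_1\cdots a_k$. Then $h(Q_i)=a_i^{-1}h(Q_{i-1})a_i$. Whenever two of the elements $h(Q_i)$ coincide, delete the letters between them. We are left with a word of fewer than $N(K)$ letters conjugating $h(Q_0)$ to $h(Q_k)$. These two elements are represented by cyclic permutations of $u$ and $v$. $\nabla$

The next proposition supplies such a path. It is the main step for both theorems.

**Proposition 6** *Let $M$ be an annular map of type $W^*$ whose boundary paths have at most $L$ edges each. Call a vertex* thin *if it lies on a closed edge path that is a belt and has fewer than $3L$ edges. Then the boundary paths are joined by an edge path all of whose vertices are thin.*

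**Proof:** Boundary vertices are thin, so we may assume that the boundary paths are disjoint. Let $A$ be a core, with boundary circles $c_0,c_1$ and the metric of section 2. Let $X$ be the set of vertices that can be reached from $c_0$ by an edge path in $A$ with thin vertices. Suppose that $X$ does not meet $c_1$.

If an edge has exactly one end in $X$, its other end is not thin. Mark the point of the edge at distance $\frac15$ from that other end. Then

$(*)$ *no mark lies on a polygonal belt of length at most $L$.*

Otherwise Lemma 4 would give a belt in the 1-skeleton, based at the end that is not thin, of length at most $\frac52L+\frac25<3L$. Removing backtracking would make it an edge path.

The marks on the boundary of a polygon divide it into arcs whose corners lie alternately in $X$ and outside $X$. Join the two ends of each arc of the first kind by a chord. No mark lies on $\partial A$, so the chords form disjoint simple closed curves in the interior of $A$. An edge path from $c_0$ to $c_1$ passes an odd number of marks. Hence one of these curves, say $\beta$, separates $A$ into annuli $A_0\supset c_0$ and $A_1\supset c_1$.

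Let $\gamma_i$ be a shortest non-contractible loop in $A_i$. It is a simple polygonal belt no longer than $c_i$, so by $(*)$ it contains no mark. It does not touch $\beta$ at an inner point of a chord either. Near such a point $A_i$ is a half-plane, so $\gamma_i$ would have to follow the chord to its end, which is a mark.

Thus $\gamma_0$ and $\gamma_1$ bound an annulus $B$ with $\beta$ in its interior. Near $\gamma_i$ this annulus lies in $A_i$, so all its boundary angles are at least $\pi$. Since $\chi(B)=0$, (2) shows that they all equal $\pi$ and that $B$ is flat. Therefore $B$ is a right circular cylinder. (Its double is a flat torus, in which the disjoint closed geodesics $\gamma_0,\gamma_1$ are parallel.) Every point of $B$ then lies on a closed geodesic belt of the same length as $\gamma_0$. For the marks on $\beta$ this contradicts $(*)$. $\nabla$

**Proof of Theorem 1:** If $u=1$ in $G$, take $w=1$. Otherwise let $M$ be a vertex reduced annular diagram for $u$ and $v$. If its boundary paths meet, then cyclic permutations of $u$ and $v$ are equal in $G$, and some $w$ with $|w|\le|u|+|v|$ will do.

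If they do not meet, then $M$ has an inner edge. So $p\ge1$, and every edge carries at most $p$ letters. Take the path given by Proposition 6 for $L=\max\{|u|,|v|\}$. At its vertices, $h$ has length at most $p(3L-1)$. A restored vertex of valence 2 on the path is at most $p/2$ letters away from one of these, so there $h$ has length at most $3pL$. Lemma 5 completes the proof. $\nabla$

## 4 Proof of Theorem 2

We shall apply Proposition 6 to a dual map. For this we need a bound on the length of its boundary.

**Lemma 7** *Let $P$ be as in Theorem 2. Let $A$ be a reduced diagram that is a disk or an annulus and has $l$ boundary edges. Then $A$ has at most $21l$ corners at boundary vertices.*

**Proof:** Consider a 2-cell $D$ with $b\ge1$ corners at boundary vertices. Let $s$ be the sum of $1-2/d(Q)$ over its other corners. We first show that
$$s+b>2.\tag3$$

Restore the vertices of valence 2, and view $A$ as a collection of relator polygons with some sides glued together. Let $T$ be a large even multiple of all the exponents $k_j$. Add unattached polygons until there are $T/k_j$ for each $R_j$. Every position is now taken by exactly $T$ sides.

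Suppose that a generator has $q\ge2$ positions and labels $e$ inner edges of $A$. It then labels an even number $qT-2e$ of unglued sides, and no position accounts for more than half of them. For $q=2$ this holds because each position accounts for $T-e$, and for $q\ge3$ it holds as soon as $T\ge2e$. List these sides by position. Glue the $i$-th side in the first half of the list to the $i$-th side in the second half, matching the edge orientations.

Doing this for all generators gives a closed surface in which sides glued together always have different positions. Inner vertices of $A$ keep their valence. The universal cover of the component containing $D$ is a plane or a sphere. So the closed 2-cells that meet a lift of $D$ form a reduced diagram, in which that lift is inner. Condition $W$ now gives (3), since each of the $b$ corners contributes less than 1.

Next we improve (3) to
$$s+\tfrac{20}{21}b\ge2.\tag4$$
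Each term of $s$ lies in $[\frac13,1)$. For $b\ge3$, (4) is clear. For $b=2$ we have $s>0$, so $s\ge\frac13$. For $b=1$ we have $s>1$ and need $s\ge\frac{22}{21}$.

- Four or more terms give $s\ge\frac43$.
- Three terms cannot all equal $\frac13$, so they give $s\ge\frac13+\frac13+\frac12$.
- Two terms come from valences with $\frac1k+\frac1{k'}<\frac12$. This forces $\frac1k+\frac1{k'}\le\frac13+\frac17$, so $s\ge\frac{22}{21}$.

For inner 2-cells, where $b=0$, (4) is condition $W$ itself.

Give each corner at an inner vertex $Q$ the angle $2\pi/d(Q)$, and each corner at a boundary vertex the angle $\pi/21$. In (1) the first sum vanishes, and the third is at most 0 by (4). Since $\chi(A)\ge0$, the angles at the boundary vertices add up to at most $l\pi$. $\nabla$

The *dual* $A^*$ of such a diagram has a vertex for each 2-cell of $A$, an edge for each inner edge, and a 2-cell for each inner vertex. It is a disk map or an annular map according as $A$ is a disk or an annulus. Its inner vertices are the inner 2-cells of $A$, so it is of type $W^*$. Its boundary paths cross an inner edge of $A$ once for each end of that edge on $\partial A$. A boundary vertex with $c$ corners has $c-1$ such ends. By Lemma 7, the boundary paths of $A^*$ therefore have at most $20l$ edges in total.

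**Proof of Theorem 2:** As in the proof of Theorem 1, we may assume that $u$ and $v$ bound a reduced annular diagram with disjoint boundary paths. Let $A$ be a core, and apply Proposition 6 to $A^*$ with $L=20(|u|+|v|)$. The thin vertices of the resulting path are 2-cells of $A$. Their boundaries form a connected graph that meets both components of $\partial A$.

Let $Q$ be any vertex, restored ones included, on one of these 2-cells $D$. Since $D$ is thin, it lies on a belt $D=D_0,e_1,D_1,\dots,e_k,D_k=D$ of $A^*$ with $k<3L$. Choose an end $Q_i$ of each edge $e_i$ of $A$, and put $Q_0=Q_{k+1}=Q$. For $0\le i\le k$, join $Q_i$ to $Q_{i+1}$ along the boundary of $D_i$, using at most $r/2$ letters. This gives a belt at $Q$ with at most
$$(k+1)\,r/2\le 3Lr/2=30r(|u|+|v|)$$
letters. Now apply Lemma 5 to a path across $A$ in the connected graph above. $\nabla$

## 5 Proof of Corollary 3

In [7] the word problem is solved, following an idea of Gersten, by means of the isoperimetric theorem of Aleksandrov and Reshetnyak. A computable bound on the diameter of diagrams is known to be enough [5], [6]. Such a bound follows from (2) by the classical argument that excludes geodesic bigons.

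**Lemma 8** *In a disk map of type $W^*$ whose boundary path has $L$ edges, every vertex is at most $2L$ edges away from the boundary.*

**Proof:** Each inner vertex lies in a maximal disk $A$ of the map, and $\partial A$ lies on the boundary path. Give $A$ the metric of section 2. Fix a vertex $O\in\partial A$, and let $\sigma$ be a shortest path from $O$ to a point $y$ farthest from $O$.

Suppose that $y$ is an interior point. The cone angle at $y$ is at least $2\pi$, so we can prolong $\sigma$ slightly to a simple path $\sigma'$ with angles at least $\pi$ on both sides of $y$. A shortest path $\tau$ between the ends of $\sigma'$ is no longer than $\sigma$, and so differs from $\sigma'$. Hence an arc of $\tau$ and an arc of $\sigma'$ bound a disk. Its boundary angles are positive, and all but at most two are at least $\pi$. This contradicts (2).

So $y\in\partial A$, and all of $A$ is within distance $L/2$ of $O$. Now use Lemma 4. $\nabla$

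**Proof of Corollary 3:** Assume first that $P$ is as in Theorem 1 or 2, with $r\ge1$ the greatest length of a relator. Let $M$ be a vertex reduced disk diagram for a word $u$ that is trivial in $G$. For type $W^*$, apply Lemma 8 to $M$. For type $W$, apply it to the duals of the maximal disks of $M$, which have boundary length at most $20|u|$. In either case every vertex of $M$, restored ones included, is within $c=(41|u|+1)r$ letters of the base point.

Join the 2-cells to the base point along a spanning tree of shortest paths. The resulting loops around the 2-cells generate the fundamental group of the 1-skeleton. Thus a word $u$ is trivial in $G$ if and only if it lies in the subgroup of $F$ generated by the finitely many words $aR_ja^{-1}$ with $|a|\le c$. Membership in a finitely generated subgroup of $F$ is decidable by Nielsen's method [8, I.2]. This solves the word problem, and Theorems 1 and 2 then solve the conjugacy problem.

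Finally, suppose that $P$ is of type $W$ and some generator occurs at most once in the roots. As noted in [7], a change of basis shows that $G$ is the free product of a cyclic group and the group obtained by deleting that generator and any relator containing it. The smaller presentation is again of type $W$. Solvability of both problems passes to free products, so induction on $n$ finishes the proof. $\nabla$

**Remark:** The quadratic isoperimetric inequalities of [7] and its results on the hyperbolic conditions $V$ and $V^*$ are neither used nor reproved here.
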